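# A short proof of the Ziv–Merhav theorem beyond Markovianity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barnfield, Grondin, Pozzoli and Raquépas proved that the Ziv–Merhav estimator converges almost surely to the cross entropy for a class of decoupled sources. We give a short, self-contained proof. The difficult step in earlier proofs, the almost sure lower bound, is reduced to checking that one random series has finite expectation. The proof needs neither their decay hypothesis nor any decoupling of the parsed source. A separate short argument answers their question about hidden-Markov sources.

## 1. Introduction

### 1.1 Setting

Let $\mathcal A$ be a finite alphabet, let $T$ be the shift on $\mathcal A^{\mathbb N}$, and let $\mathbb P,\mathbb Q$ be stationary probability measures. For a word $u$ of length $|u|$, put
$$I(u)=-\ln\mathbb P[u].$$
The empty word has $I=0$. We write $y\in\operatorname{supp}\mathbb P$ if every prefix of $y$, and hence every subword, has positive $\mathbb P$-probability. The *cross entropy* is
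$$h_{\rm c}(\mathbb Q|\mathbb P)=\lim_{n\to\infty}\frac{H_n}{n},\qquad H_n=\int I(y_1^n)\,d\mathbb Q(y),$$
when the limit exists in $[0,\infty]$.

The *Ziv–Merhav parsing* cuts $y_1^N$ into *phrases* from left to right. Each phrase is the longest prefix of the unparsed part that occurs in $x_1^N$, or a single letter if no nonempty prefix occurs. Let $c_N=c_N(y|x)$ be the number of phrases.

The hypotheses of [2] are as follows, where $(k_n)$ and $(\tau_n)$ are nonnegative $o(n)$ sequences.

- **(ID)** Whenever $\mathbb P[uv]>0$, we have $|I(uv)-I(u)-I(v)|\le k_{|u|}$.
- **(KB)** For every word $u$ of length $\ell\le N$,
$$\mathbb P\{x: u\text{ does not occur in }x_1^N\}\le\exp\left(-e^{-k_\ell}\,\mathbb P[u]\left\lfloor\frac{N-\ell+1}{\ell+\tau_\ell}\right\rfloor\right).$$
- **(FE)** There is $\gamma<0$ such that $\mathbb P[u]\le e^{\gamma|u|}$ for all sufficiently long words $u$.

Here (ID) is the logarithmic form of the two decoupling inequalities of [2], and (KB) is its waiting-time bound with $r=N-\ell+2$. One sequence $(k_n)$ can serve in both, since enlarging it weakens both conditions.

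### 1.2 Known results

Ziv and Merhav [1] proved that $c_N\ln N/N\to h_{\rm c}(\mathbb Q|\mathbb P)$ almost surely for irreducible Markov sources.

Barnfield, Grondin, Pozzoli and Raquépas [2, Theorem 3.1] proved the same conclusion when $\mathbb P$ satisfies (ID), (FE) and (KB), and $\mathbb Q$ is ergodic and satisfies (ID) and (FE). Following [1], they compare the parsing with auxiliary parsings. For the almost sure lower bound, they split $y_1^N$ into blocks of length $N^\alpha$ and classify the blocks as good or bad. They then sort matches by length and residue class, and prove one exponential-moment estimate under $\mathbb Q$ and another under $\mathbb P$.

The same authors later treated a *modified* estimator, for a class that includes hidden-Markov sources [3, 4]. Those proofs avoid auxiliary parsings. Their lower bound uses a priori bounds on phrase lengths, decoupling of $\mathbb Q$, exponential-moment estimates, and a union bound over all possible parsings. Consistency of the original estimator for hidden-Markov sources is posed as an open problem in [2, §4.4] and is left open in [4].

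### 1.3 What is new

**Theorem 1.** *Let $\mathbb P$ be stationary and satisfy (ID) and (KB).*

*(a) For every $y\in\operatorname{supp}\mathbb P$, for $\mathbb P$-almost every $x$,*
$$c_N(y|x)\ln N=-\ln\mathbb P[y_1^N]+o(N).$$

*(b) For every stationary ergodic $\mathbb Q$, the cross entropy exists in $[0,\infty]$, and*
$$\lim_{N\to\infty}\frac{c_N(y|x)\ln N}{N}=h_{\rm c}(\mathbb Q|\mathbb P)\qquad\text{for }(\mathbb P\otimes\mathbb Q)\text{-almost every }(x,y).$$

Part (b) contains [2, Theorem 3.1], including the case of infinite cross entropy. It drops (FE) for both measures and (ID) for $\mathbb Q$. Part (a) is a version for individual sequences.

The whole proof is in Section 2. Its only outside tools are the Borel–Cantelli lemma, the Fubini–Tonelli theorem and Birkhoff's ergodic theorem.

Working directly with the phrases, and the way (KB) enters the upper bound, are ideas from [3, 4]. The new step is the lower bound. Earlier proofs seek a failure probability that is summable in $N$, which the elementary first-moment bound does not provide. We instead apply the first-moment bound once, to a weighted sum over all pairs of positions in the two infinite sequences. This sum depends neither on $N$ nor on the parsing, so its finiteness controls all $N$ at once. No auxiliary parsings, bounds on phrase lengths or exponential moments are needed.

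Section 3 is a supplement and is not used for Theorem 1. It answers the question of [2, §4.4].

**Theorem 2.** *The conclusion of Theorem 1(b) also holds if $\mathbb P$ is any stationary hidden-Markov measure with a finite irreducible hidden chain.*

## 2. Proof of Theorem 1

Applying (ID) repeatedly, removing one factor at a time from the left, gives
$$\Big|I(u_1\cdots u_p)-\sum_{j=1}^p I(u_j)\Big|\le\sum_{j=1}^p k_{|u_j|}\qquad\text{whenever }\mathbb P[u_1\cdots u_p]>0.\tag{1}$$
Taking the factors to be letters gives a constant $C$ such that
$$I(u)\le C|u|\qquad\text{whenever }\mathbb P[u]>0.\tag{2}$$

### 2.1 Part (a)

Fix $y\in\operatorname{supp}\mathbb P$ and $\varepsilon\in(0,1)$, so that only $x$ is random. Choose $K\ge C$ such that $k_n\le\varepsilon n+K$ for all $n$. Write $I_N=I(y_1^N)$ and $c=c_N$, and let $w_1,\dots,w_c$ be the phrases. By (1),
$$\Big|I_N-\sum_{j=1}^c I(w_j)\Big|\le\varepsilon N+Kc.\tag{3}$$
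We show that $I(w_j)$ is about $\ln N$ on average.

**Upper bound on $c$.** Call a word $u$ *likely* if
$$I(u)+\varepsilon|u|\le(1-\varepsilon)\ln N.$$
A likely word has length $\ell\le\varepsilon^{-1}\ln N$ and satisfies $e^{-k_\ell}\mathbb P[u]\ge e^{-K}N^{\varepsilon-1}$. For such lengths and large $N$, the integer part in (KB) is at least a positive constant times $N/\ln N$. Hence, for large $N$, each likely word is absent from $x_1^N$ with probability at most $\exp(-N^{\varepsilon/2})$.

The word $y_1^N$ has at most $N^2$ nonempty subwords. By Borel–Cantelli, almost surely, for all large $N$, every likely subword of $y_1^N$ occurs in $x_1^N$.

For $j<c$, let $a$ be the letter following $w_j$. By the definition of the parsing, $w_ja$ does not occur in $x_1^N$, so it is not likely. Using (ID) and $I(a)\le K$, we get
$$(1-\varepsilon)\ln N<I(w_ja)+\varepsilon(|w_j|+1)\le I(w_j)+2\varepsilon|w_j|+2K+1.$$
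Summing over $j<c$ and using (3) gives
$$(1-\varepsilon)(c-1)\ln N\le I_N+3\varepsilon N+(3K+1)c.$$
Since $I_N\le CN$, this forces $c=O(N/\ln N)$. Therefore, almost surely,
$$(1-\varepsilon)\,c\ln N\le I_N+3\varepsilon N+o(N).\tag{4}$$

**Lower bound on $c$.** For $i,r\ge1$, let
$$D_{ir}=\sup\{I(u): u\text{ is a common prefix of }y_iy_{i+1}\cdots\text{ and }x_rx_{r+1}\cdots\}.$$
Let $t\ge0$. If $D_{ir}>t$, then the shortest prefix $u$ of $y_iy_{i+1}\cdots$ with $I(u)>t$ occurs in $x$ at position $r$. This word does not depend on $x$, and $\mathbb P[u]<e^{-t}$. By stationarity, $\mathbb P\{D_{ir}>t\}\le e^{-t}$. Integrating this tail bound gives
$$\mathbb E\,(D_{ir}-t)^+\le e^{-t}.$$

Now put
$$Z_{ir}=\frac{\big(D_{ir}-(1+2\varepsilon)\ln(i+r)\big)^+}{(i+r)^{1-\varepsilon}},\qquad S=\sum_{i,r\ge1}Z_{ir}.$$
Then
$$\mathbb E S\le\sum_{i,r\ge1}(i+r)^{-2-\varepsilon}<\infty,$$
so $S<\infty$ almost surely.

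Suppose a phrase $w_j$ starts at position $i$ of $y_1^N$ and occurs at position $r$ of $x_1^N$. Then $i+r\le2N$, so
$$I(w_j)\le D_{ir}\le(1+2\varepsilon)\ln(2N)+(2N)^{1-\varepsilon}Z_{ir}.$$
A phrase that does not occur in $x_1^N$ is a single letter, and has $I(w_j)\le K$. Different phrases start at different positions $i$, so
$$\sum_{j=1}^cI(w_j)\le c\big[(1+2\varepsilon)\ln(2N)+K\big]+(2N)^{1-\varepsilon}S.$$
By (3) and $c=o(N)$, almost surely,
$$I_N\le(1+2\varepsilon)\,c\ln N+\varepsilon N+o(N).\tag{5}$$

**Conclusion.** From (4), (5) and $I_N\le CN$, almost surely,
$$\limsup_{N\to\infty}\frac{|c_N\ln N-I_N|}{N}\le\frac{(2C+3)\,\varepsilon}{1-\varepsilon}.$$
Letting $\varepsilon\to0$ along a sequence proves (a).

### 2.2 Part (b)

**Case 1: $\mathbb P[u]=0$ implies $\mathbb Q[u]=0$ for every word $u$.** Then $\mathbb Q$-almost every $y$ lies in $\operatorname{supp}\mathbb P$. By (a) and Fubini's theorem, it suffices to show that $h_{\rm c}(\mathbb Q|\mathbb P)$ exists and is the $\mathbb Q$-almost sure limit of $I_N/N$. This follows from a standard blocking argument.

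Fix $m$, and cut $y_1^N$ before each position in one residue class modulo $m$. This produces at most $N/m$ blocks of length $m$ and at most two shorter end pieces. Apply (1), bound the end pieces by (2), and average over the $m$ residue classes:
$$\Big|I_N-\frac1m\sum_{i=1}^{N-m+1}I(y_i^{i+m-1})\Big|\le\frac{k_m}{m}N+O_m(1).$$
By Birkhoff's theorem, for $\mathbb Q$-almost every $y$, every limit point $L$ of the bounded sequence $I_N/N$ satisfies
$$\Big|L-\frac{H_m}{m}\Big|\le\frac{k_m}{m}\qquad\text{for all }m.$$
Thus $H_m/m\to L$. So the cross entropy exists, and it is the only limit point of $I_N/N$.

**Case 2: some word $u$ has $\mathbb Q[u]>0=\mathbb P[u]$.** Then $H_n=\infty$ for $n\ge|u|$, so the cross entropy is infinite. We use the same counting as [2].

If a window $y_i^{i+\ell-1}$ with $i\le N$ does not occur in $x_1^N$, then some phrase ends inside it. Otherwise the window would lie in a phrase of at least two letters, and such a phrase occurs in $x_1^N$. Each position lies in at most $\ell$ windows, so for all $x$, $y$ and $\ell$,
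$$\ell\,c_N\ge\#\{i\le N: y_i^{i+\ell-1}\text{ does not occur in }x_1^N\}.\tag{6}$$
Almost surely $u$ never occurs in $x$, while by Birkhoff's theorem it has frequency $\mathbb Q[u]$ in $y$. Taking $\ell=|u|$ in (6) gives $\liminf c_N/N>0$. Hence $c_N\ln N/N\to\infty$. ∎

## 3. Supplement: proof of Theorem 2

Hidden-Markov measures can fail (ID) [2, §4.4], so (3) is not available. We replace it by counting windows of a fixed length.

Step 2 below is the waiting-time argument of Kontoyiannis [6]; see also [7]. Step 3 is the idea of Maker's ergodic theorem [8], which was applied to match lengths in [9]. Comparing phrases with fixed-length blocks is a standard device in Lempel–Ziv theory [10].

Case 2 above used neither (ID) nor (KB). We may therefore assume that $\mathbb Q$-almost every $y$ lies in $\operatorname{supp}\mathbb P$.

**Step 1: three standard properties of $\mathbb P$.** Let the hidden chain have $d$ states and stationary law $\pi$, and put $\pi_*=\min_s\pi_s>0$. Let $\mathbb P_s$ be the law of the output when the first hidden state is $s$, so that $\mathbb P=\sum_s\pi_s\mathbb P_s$.

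*The bound (2) holds.* If $\mathbb P[u]>0$, then some hidden path contributes to $\mathbb P[u]$ a product of $2|u|$ positive parameters of the model. There are only finitely many parameters.

*(KB) holds.* By irreducibility, there is $p>0$ such that, from any state, any prescribed state is visited within the next $d$ steps with probability at least $p$. Given $u$ of length $\ell$, choose $s$ with $\mathbb P_s[u]\ge\mathbb P[u]$. Divide time into blocks of length $\ell+d$. By the strong Markov property at the first visit to $s$ in a block, that block contains $u$ with conditional probability at least $p\,\mathbb P[u]$, given everything before it. This gives (KB) with $k_\ell=-\ln p$ and $\tau_\ell=d$.

*The normalized information converges.* We have
$$\mathbb P[uv]\le\mathbb P[u]\max_s\mathbb P_s[v]\le\mathbb P[u]\,\mathbb P[v]/\pi_*.$$
So the $\mathbb Q$-integrable functions $g_n(y)=\ln(\mathbb P[y_1^n]/\pi_*)$ satisfy $g_{n+m}\le g_n+g_m\circ T^n$. For such a sequence and ergodic $\mathbb Q$, Kingman's theorem [5] says that $\lim n^{-1}\int g_n\,d\mathbb Q$ exists and is the almost sure limit of $g_n/n$. Hence $h=h_{\rm c}(\mathbb Q|\mathbb P)$ exists, lies in $[0,C]$, and
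$$I(y_1^n)/n\to h\qquad\mathbb Q\text{-almost surely}.\tag{7}$$

The rest of the proof uses only stationarity, ergodicity of $\mathbb Q$, (2), (KB) and (7).

**Step 2: waiting times.** Let $R(u)$ be the least $N$ such that $u$ occurs in $x_1^N$. For $|u|=\ell$, a union bound gives
$$\mathbb P\{R(u)\le e^{\beta\ell}\}\le e^{\beta\ell-I(u)}.$$
For $0\le\alpha<\beta$ and all large $\ell$, (KB) gives
$$\mathbb P\{R(u)>e^{\beta\ell}\}\le\exp\big(-e^{(\beta-\alpha)\ell/2}\big)\qquad\text{whenever }|u|=\ell\text{ and }I(u)\le\alpha\ell.\tag{8}$$
For each $y$ satisfying (7), apply these two bounds to $u=y_1^\ell$, the first with $\beta<h$ and the second with $h<\alpha<\beta$. Borel–Cantelli and Fubini give
$$\ell^{-1}\ln R(y_1^\ell)\to h\qquad(\mathbb P\otimes\mathbb Q)\text{-almost surely}.\tag{9}$$

Next take $\alpha=C$ and $\beta=C+1$ in (8), and sum over the at most $|\mathcal A|^\ell$ words of length $\ell$ and positive probability. Put $m_N=\lfloor\ln N/(C+1)\rfloor$. By Borel–Cantelli, almost surely, for all large $N$, every word of length $m_N$ and positive probability occurs in $x_1^N$. In particular,
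$$\text{every subword of }y\text{ of length at most }m_N\text{ occurs in }x_1^N.\tag{10}$$

**Step 3: most windows behave like the first.** Fix $t>0$ with $t\ne h$, and let $\ell_N=\lceil t^{-1}\ln N\rceil$. Let $f_N(y)$ be $1$ if $y_1^{\ell_N}$ is absent from $x_1^N$, and $0$ otherwise. Then
$$A_N=\sum_{i=1}^Nf_N(T^{i-1}y)$$
counts the absent windows of length $\ell_N$ that start in $\{1,\dots,N\}$.

Put $\theta=1$ if $t<h$ and $\theta=0$ if $t>h$. By (9), $\ln R(y_1^{\ell_N})/\ln N\to h/t$. So almost surely $f_N(y)=\theta$ for all large $N$.

Fix an $x$ for which this holds for $\mathbb Q$-almost every $y$. The sets
$$G_M=\{y: f_N(y)=\theta\text{ for all }N\ge M\}$$
then increase to a set of full $\mathbb Q$-measure. Birkhoff's theorem, applied to each $G_M$, gives $\limsup_N|A_N/N-\theta|\le1-\mathbb Q(G_M)$ for $\mathbb Q$-almost every $y$. Letting $M\to\infty$ and using Fubini, we get
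$$A_N/N\to\theta\qquad(\mathbb P\otimes\mathbb Q)\text{-almost surely}.\tag{11}$$

**Step 4: counting phrases.** If $0<t<h$, then (6) and (11) give $\liminf c_N\ln N/N\ge t$.

Now let $t>h$. Some residue class modulo $\ell_N$ contains the starting positions of at most $A_N/\ell_N$ of the absent windows. Cut $y_1^N$ before each position in this class. Cut each absent block, and each of the at most two shorter end pieces, into at most $\lceil\ell_N/m_N\rceil$ pieces of length at most $m_N$.

By (10), every resulting piece occurs in $x_1^N$. A phrase that starts in a piece therefore extends at least to the end of that piece. So each piece contains the start of at most one phrase, and
$$c_N\le\frac N{\ell_N}+\Big(\frac{A_N}{\ell_N}+2\Big)\Big\lceil\frac{\ell_N}{m_N}\Big\rceil.$$
Here $\ell_N/m_N$ is bounded and $A_N=o(N)$ by (11). Hence $\limsup c_N\ln N/N\le t$.

Letting $t\to h$ from each side along a sequence completes the proof. When $h=0$, only the upper bound is needed. ∎

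## References

1. J. Ziv and N. Merhav, *A measure of relative entropy between individual sequences with application to universal classification*, IEEE Trans. Inform. Theory 39 (1993), 1270–1279.
2. N. Barnfield, R. Grondin, G. Pozzoli and R. Raquépas, *On the Ziv–Merhav theorem beyond Markovianity*, arXiv:2310.01367.
3. N. Barnfield, R. Grondin, G. Pozzoli and R. Raquépas, *On the Ziv–Merhav theorem beyond Markovianity II: leveraging the thermodynamic formalism*, arXiv:2312.02098.
4. N. Barnfield, R. Grondin, G. Pozzoli and R. Raquépas, *Ziv–Merhav estimation for hidden-Markov processes*, IEEE International Symposium on Information Theory (2024), arXiv:2408.08809.
5. J. F. C. Kingman, *The ergodic theory of subadditive stochastic processes*, J. Roy. Statist. Soc. Ser. B 30 (1968), 499–510.
6. I. Kontoyiannis, *Asymptotic recurrence and waiting times for stationary processes*, J. Theoret. Probab. 11 (1998), 795–811.
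7. G. Cristadoro, M. Degli Esposti, V. Jakšić and R. Raquépas, *On a waiting-time result of Kontoyiannis: mixing or decoupling?*, arXiv:2209.09717.
8. P. T. Maker, *The ergodic theorem for a sequence of functions*, Duke Math. J. 6 (1940), 27–30.
9. I. Kontoyiannis, P. H. Algoet, Yu. M. Suhov and A. J. Wyner, *Nonparametric entropy estimation for stationary processes and random fields, with applications to English text*, IEEE Trans. Inform. Theory 44 (1998), 1319–1327.
10. A. D. Wyner and J. Ziv, *The sliding-window Lempel–Ziv algorithm is asymptotically optimal*, Proc. IEEE 82 (1994), 872–877.
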